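\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\I}{{\mathbb{I}}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\bp}{{\mathbf p}}
\newcommand{\bq}{{\mathbf q}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\vp{\varphi}

\title{Selection of Markov semigroups\\ with a prescribed invariant measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For an autonomous equation without uniqueness, stationary statistical solutions serve as a substitute for invariant measures. We prove that every stationary statistical solution of the three-dimensional Navier-Stokes equations, in the sense of Vishik and Fursikov, is an invariant measure of a time-homogeneous Markov process whose paths are Leray-Hopf solutions. The semigroup law holds at all times, and the velocity is the only state variable. This follows from an abstract selection theorem in which the invariant measure is prescribed. The same theorem gives Markov semigroups that preserve white noise for the two-dimensional Euler equations and the Gibbs measure for defocusing Schr\"odinger equations on closed surfaces. It also applies to ODEs and differential inclusions.
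\end{abstract}

\noindent\textit{Keywords:} Markov selection, invariant measures, stationary statistical solutions, Navier-Stokes equations

\section{Introduction}

The question studied here comes from statistical hydrodynamics. A stationary statistical solution of the Navier-Stokes equations is meant to be an invariant measure. In three dimensions it has to be defined in some other way, because the equations are not known to generate a semigroup \cite{VF,FRT}. Selection theorems look like the natural remedy. N.~V.~Krylov \cite{Kr} showed how to select a Markov process among the solutions of a stochastic equation, and F.~Flandoli and M.~Romito \cite{FR} adapted his method to the Navier-Stokes equations. Motivated by the Markov property for statistical solutions, J.~E.~Cardona and L.~Kapitanski \cite{CK} proved that a deterministic equation admits a measurable semiflow selection. Their method has since been used for compressible fluids \cite{BFH,Ba}, and to construct statistical solutions \cite{FF}.

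These theorems do not say which measures the selection preserves. In fact, a stationary statistical solution of a simple ODE may be invariant under no semiflow at all (Section~\ref{sec:uniq}). One can still hope that it is invariant under a {\it Markov} semigroup. We prove that this is so for the Navier-Stokes equations and for several other problems.

\medskip

Let $X$ be the phase space of an autonomous equation. Suppose that a shift-invariant probability measure on its solutions has the marginal $\mu$. We look for another such measure, with the same marginal, under which the solution $u(t)$ is a Markov process. Then the operators $U_t h(x)=\E[h(u(t))\,|\,u(0)=x]$ satisfy
\be\label{sg}
U_{t_1}U_{t_2}=U_{t_1+t_2},\qquad \int U_t h\,d\mu=\int h\,d\mu,\qquad \forall\, t,t_1,t_2\ge0,\ \ \forall h\in L^1(\mu).
\ee
Theorem~\ref{thm:main} produces such a measure whenever there is a {\it clock}. By this we mean a bounded Borel function on $X$ that increases along the solutions, except that it is reset from time to time. Neither uniqueness nor continuity of the vector field is assumed.

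\medskip

Our main application is Theorem~\ref{thm:NS}: {\it every Vishik-Fursikov stationary statistical solution of the three-dimensional Navier-Stokes equations is invariant under a Markov semigroup of Leray-Hopf solutions.} This includes every measure obtained by time averaging a Leray-Hopf solution. The clock is built from the time left before the next singularity and, close to a singularity, from the energy. In the selections for fluid equations in \cite{CK,FR,BFH,Ba}, either some times are exceptional or the energy is an additional state variable. Neither occurs in \eqref{sg}. We also treat the Euler equations with white noise vorticity and Schr\"odinger equations with Gibbs data on surfaces. For these, compactness methods give a stationary solution \cite{AC,Fl,OT}, but they give no flow or semigroup.

\medskip

The search for a Markov process with given marginals goes back to H.~G.~Kellerer \cite{Ke}. One can always make a process Markov at finitely many times, but the Markov property may be lost in the limit. On the real line it can be saved by using the order; see \cite{Ke} and the work of C.~Boubel and N.~Juillet \cite{BJ}. J.~Pitcho obtains Markov measures on paths under a regularity hypothesis \cite{Pi1}, and for vector fields that are singular at countably many times \cite{Pi2}. The results of \cite{BCR} for Fokker-Planck equations rest on a uniqueness hypothesis.

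Homogeneity in time is a separate difficulty. Averaging an inhomogeneous Markov process over shifts destroys the Markov property. Using the same kernel $U$ at every step is of no help either, because $U\mapsto U^2$ is not weakly continuous. We make the selection with the reading of the clock as the time variable. The kernels then depend on this reading, but the reading is a function of the state, and so the process is homogeneous in physical time. We borrow the splicing of laws from \cite{Ke,BJ} and the use of a minimal closed subsemigroup from R.~Ellis \cite{El}. Baire's theorem on points of continuity is used as in convex integration \cite{DS}. The passage between a stationary process and its cycles is the classical Palm theory \cite{BB}.

\medskip

The result has two limitations. The semigroup acts on $L^1(\mu)$, so nothing is claimed about a $\mu$-null set of initial data. Also, we do not know whether the clock can be dropped from the abstract theorem.

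The abstract theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:clocks} gives two criteria for the existence of a clock, and Section~\ref{sec:examples} contains the applications.

\section{Stationary Markov selection}\label{sec:main}

\subsection{Notation}\label{sec:notation}

\begin{enumerate}
\item[--\ ] $X$ is a standard Borel space and $\mu$ is a probability measure on $X$.
\item[--\ ] $(\vp_i,g_i)$, $i=1,2,\dots$, are pairs of real Borel functions on $X$. Each $\vp_i$ is bounded, the $\vp_i$ separate points of $X$, and $g_i\in L^1(\mu)$.
\item[--\ ] A {\it stationary process} in $X$ has the form $u(t)=u(0)\circ\theta_t$, $t\in\R$, where $\theta_t$ is a jointly measurable, measure preserving flow on a probability space.
\item[--\ ] A {\it stationary solution} is a stationary process such that $u(0)$ has law $\mu$ and, for every $i$ and $t\le t'$,
\be\label{system}
\vp_i(u(t'))-\vp_i(u(t))\le\int_t^{t'}g_i(u(r))\,dr\qquad\text{a.s.}
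\ee
\item[--\ ] A stationary process is {\it Markov} if $(u(t))_{t\le0}$ and $(u(t))_{t\ge0}$ are conditionally independent given $u(0)$.
\item[--\ ] $\{r\}$ is the fractional part of a real number $r$.
\end{enumerate}

An equation is written in the form \eqref{system} by listing both $(\vp,g)$ and $(-\vp,-g)$. An energy inequality takes one pair.

For a stationary solution, Fubini's theorem shows that, almost surely, the function $\vp_i(u(t))-\int_0^t g_i(u(r))\,dr$ agrees a.e.\ with a nonincreasing function. Hence, on a $\theta$-invariant set of full measure, the limits
\be\label{version}
w_i(t)=\lim_{\epsilon\downarrow0}\frac1\epsilon\int_t^{t+\epsilon}\vp_i(u(r))\,dr
\ee
exist for all $t$. The functions $w_i$ are c\`adl\`ag (right-continuous with left limits), they equal $\vp_i(u(t))$ for a.e.\ $t$, and they satisfy the inequalities \eqref{system} for all $t\le t'$. By stationarity, $w_i(t)=\vp_i(u(t))$ a.s.\ for each fixed $t$.

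\subsection{Statement of the selection theorem}

\begin{definition}
A Borel function $\tau:X\to[0,1]$ is a clock for the stationary process $u$ if there are a constant $\kappa>0$ and a point process $\cN\subset\R$ with the following properties.
\begin{description}
\item[C1] $\cN\circ\theta_t=\cN-t$ for all $t$, and $\E\,\#(\cN\cap[0,1])<\infty$.
\item[C2] Almost surely, on each component of $\R\setminus\cN$ the function $\tau(u(t))-\kappa t$ agrees a.e.\ with a nondecreasing function.
\end{description}
\end{definition}

\begin{theorem}\label{thm:main}
If some stationary solution has a clock, then there is a stationary solution, with the same marginal $\mu$, that is Markov. Its transition operators $U_t$ satisfy \eqref{sg} and form a strongly continuous semigroup of positive contractions on $L^p(\mu)$, $1\le p<\infty$, with $U_t1=1$.
\end{theorem}

\subsection{A lemma on splicing}

The following auxiliary lemma will be applied to a single run of the clock. Let $Z$ be a compact metric space. Consider laws of c\`adl\`ag paths $z:[0,1]\to Z$, with the topology of weak convergence of all finite-dimensional distributions, and put $\cF_s=\sigma(z(r):r\le s)$. Suppose $z(s)$ has the same distribution under $P$ and $Q$. The {\it splice} $P\otimes_sQ$ is the law that agrees with $P$ on $[0,s]$ and with $Q$ on $[s,1]$, and under which the two parts of the path are conditionally independent given $z(s)$. Call a set of laws {\it stable} if it is closed under $\otimes_s$ for every $s\in(0,1)$.

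\begin{lemma}\label{lem:splice}
Let $\mathscr K$ be a non-empty, compact, metrizable, stable set of laws, all having the same one-time marginals. Then some $P\in\mathscr K$ satisfies $P=P\otimes_sP$ for a.e.\ $s$.
\end{lemma}

\begin{proof}
Step 1. The marginals are fixed, so bounded Borel functions $h_k$ can be approximated by continuous ones uniformly over $\mathscr K$ in the expression $\E_P\prod_kh_k(z(s_k))$. Thus this expression is continuous in $P\in\mathscr K$. Let $F$ and $G$ be such products, with times $\le s$ and $\ge s$ respectively. Then
\[
\E_{P\otimes_sQ}[FG]=\E_P[F\,\psi(z(s))],\qquad\text{where }\psi(z(s))=\E_Q[G\,|\,z(s)].
\]
Hence $P\otimes_sQ$ is continuous in $P$ for fixed $Q$. By symmetry, it is continuous in $Q$ for fixed $P$.

A {\it test} is a pair $\gamma=(r,h)$, where $0<r\le1$ and $h$ is a bounded Borel function on $Z$. For $s<r$ put
\[
V_s(P)=\big\|\E_P[h(z(r))\,|\,\cF_s]\big\|_2^2,\qquad v_s(P)=\big\|\E_P[h(z(r))\,|\,z(s)]\big\|_2^2,
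\]
and define
\[
d_\gamma(P)=\int_0^r\big(V_s(P)-v_s(P)\big)\,ds\ \ge0.
\]
Both $V_s$ and $v_s$ are suprema of $\E_P[2Fh(z(r))-F^2]$. For $V_s$, the function $F$ runs through finite sums of products as above, with times $\le s$. For $v_s$, it runs through a countable dense set of continuous functions of $z(s)$. Therefore both are lower semicontinuous in $P$. Also, $V_s$ is monotone and $v_s$ is Borel in $s$. By Fatou's lemma, their integrals over $(0,r)$ are lower semicontinuous in $P$.

\medskip

Step 2. We claim that, for any finite family of tests, every non-empty stable subset of $\mathscr K$ contains laws with $\sum_\gamma d_\gamma$ arbitrarily small.

Take a law $P$ in the subset. For a finite set $R$ of times, let $P_R$ be obtained by splicing with $P$ at the points of $R$, in increasing order. Then $P_R$ is in the subset, it agrees with $P$ between consecutive points of $R$, and it is Markov at each point of $R$. Write $T_{s,r}h$ for the function with $T_{s,r}h(z(s))=\E_P[h(z(r))\,|\,z(s)]$.

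Fix $\epsilon,\eta>0$, and let $b$ be the sum of $\sup h^2$ over the tests. We choose the points of $R$ from right to left, starting with the largest test time. Suppose $r'>0$ is the last point chosen. Let $H$ be the vector of the functions $\E_{P_R}[h(z(r))\,|\,z(r')=\cdot\,]$ for the tests with $r\ge r'$. It depends only on the points already chosen. Let $r''$ be the largest test time below $r'$, or $0$ if there is none, and let
\[
B=\{s\in(r'',r'):\ \|H\|_2^2-\|T_{s,r'}H\|_2^2>\epsilon\},
\]
the norms being taken with respect to the marginals at times $r'$ and $s$. If $B$ is empty, the next point is $r''$. Otherwise the next point is an element of $B$ within $\eta$ of $\sup B$.

A step of the second kind lowers $\|H\|_2^2$ by more than $\epsilon$. This quantity grows only when new tests join $H$. So there are at most $b/\epsilon$ steps of the second kind, and the procedure reaches $0$. If $s$ lies between the new point and $r'$, then
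\[
\sum_{\gamma:\ r>s}\big(V_s(P_R)-v_s(P_R)\big)\le\|H\|_2^2-\|T_{s,r'}H\|_2^2\le b.
\]
The middle expression is at most $\epsilon$ unless $s\in B$, and such $s$ lie within $\eta$ of the new point. Hence $\sum_\gamma d_\gamma(P_R)\le\epsilon+\eta b^2/\epsilon$, which proves the claim.

\medskip

Step 3. By compactness and Zorn's lemma, $\mathscr K$ contains a minimal non-empty closed stable set $\mathscr M$. Let $\mathscr G$ be the intersection, over all finite families of tests and all $\epsilon>0$, of the closures of the sets $\{P\in\mathscr M:\sum_\gamma d_\gamma(P)<\epsilon\}$. By Step 2 and compactness, $\mathscr G$ is not empty. We show that it is stable.

Let $P,Q\in\mathscr G$, and let $O$ be an open neighborhood of $P\otimes_sQ$. Fix a finite family of tests and $\epsilon>0$. By Step 1, there is $Q'\in\mathscr M$ with $P\otimes_sQ'\in O$ and $\sum d_\gamma(Q')<\epsilon$. For each test $\gamma=(r,h)$ of the family define a new test $\gamma'$. If $r\le s$, put $\gamma'=\gamma$. If $r>s$, put $\gamma'=(s,h')$, where $h'(z(s))=\E_{Q'}[h(z(r))\,|\,z(s)]$. By Step 1 again, there is $P'\in\mathscr M$ with $P'\otimes_sQ'\in O$ and $\sum d_{\gamma'}(P')<\epsilon$.

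Consider the integrand of $d_\gamma(P'\otimes_sQ')$ at a time $t$. For $t<s$ it is the integrand of $d_{\gamma'}(P')$. For $s<t<r$, the quantity $v_t$ is the same as for $Q'$. The conditional expectation in $V_t$ is that under $Q'$ given only the path on $[s,t]$, so $V_t$ is no larger than for $Q'$. Thus
\[
d_\gamma(P'\otimes_sQ')\le d_{\gamma'}(P')+d_\gamma(Q'),
\]
and $P\otimes_sQ\in\mathscr G$. By minimality, $\mathscr G=\mathscr M$.

\medskip

Step 4. Take the countably many tests with $r$ rational and $h$ in a countable dense subset of $C(Z)$. A bounded lower semicontinuous function on a compact metric space is continuous at a residual set of points. So there is $P\in\mathscr M$ at which all the corresponding functions $\int_0^rv_s\,ds$, restricted to $\mathscr M$, are continuous. For each of these tests, Step 3 gives $P_n\to P$ in $\mathscr M$ with $d_\gamma(P_n)\to0$. Then
\[
\int_0^rV_s(P)\,ds\le\liminf_n\int_0^rV_s(P_n)\,ds=\lim_n\int_0^rv_s(P_n)\,ds=\int_0^rv_s(P)\,ds.
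\]
Consequently, there is a set $S\subset(0,1)$ of full measure such that
\[
\E_P[h(z(r))\,|\,\cF_s]=\E_P[h(z(r))\,|\,z(s)],\qquad s\in S,\ s<r,
\]
for all these tests. By right-continuity and approximation, the same is true for all tests. Iterating, we see that $z$ is a Markov process on the time set $S\cup\{1\}$, relative to $(\cF_s)$. By right-continuity, the values at the times of this set in $[s,1]$ determine the path on $[s,1]$. Hence $P=P\otimes_sP$ for $s\in S$.
\end{proof}

\subsection{Proof of the selection theorem}

After multiplying each pair $(\vp_i,g_i)$ by a positive constant and changing the unit of time, we may assume that $|\vp_i|\le1$ and $\kappa=1$. The map $x\mapsto(\vp_i(x))_i$ identifies $X$ with a Borel subset of the cube $\I=[-1,1]^{\mathbb N}$. Extend $g_i$ and $\tau$ to $\I$ by zero, and let $w=(w_i)$ be the version \eqref{version} of the given solution.

\medskip

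Step 1. {\it One run of the clock.} By {\bf C2}, the gaps of $\cN$ have length at most $1$. So the intensity $c=\E\,\#(\cN\cap[0,1])$ is positive and finite. Let $P^0$ be the Palm probability of $\cN$, under which $0\in\cN$, and let $\ell$ be the first positive point of $\cN$. We use two standard facts \cite[Chapter 1]{BB}: $P^0$ is invariant under $\theta_\ell$, and
\be\label{palm}
\E F=c\,\E^0\int_0^\ell F\circ\theta_t\,dt\qquad\text{for }F\ge0.
\ee
In particular, invariant events of full probability have full $P^0$-probability.

Let $\tilde\tau$ be the function on $(0,\ell)$, given by {\bf C2}, that agrees a.e.\ with $\tau(w(t))$ and for which $\tilde\tau(t)-t$ is nondecreasing. For $s\in[0,1]$ put
\[
a(s)=\big|\{t\in(0,\ell):\tilde\tau(t)\le s\}\big|,\qquad y(s)=w(a(s)).
\]
Thus $a(s)$ is the time at which the clock passes the value $s$. Let $\pi_s$ be the law of $y(s)$ under $P^0$. Since $y(0)=w(0)$ and $y(1)=w(\ell)$, we have
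\be\label{ends}
\pi_0=\pi_1.
\ee

Let $\mathscr A$ be the set of all laws of c\`adl\`ag processes $(y,a):[0,1]\to\I\times[0,1]$ with the following properties.
\begin{description}
\item[A1] $a(0)=0$, and $0\le a(s')-a(s)\le s'-s$ for $s\le s'$.
\item[A2] $y(s)$ has law $\pi_s$ for every $s$.
\item[A3] $c\,\E\int_0^1F(s,y(s))\,da(s)=\int F(\tau(x),x)\,\mu(dx)$ for all Borel $F\ge0$.
\item[A4] $y_i(s')-y_i(s)\le\int_s^{s'}g_i(y)\,da$ for all $i$ and $s\le s'$.
\end{description}
The law just constructed belongs to $\mathscr A$. Indeed, $da$ is the image of Lebesgue measure on $(0,\ell)$ under $\tilde\tau$, and $a(\tilde\tau(t))=t$. So {\bf A3} follows from \eqref{palm}, and {\bf A4} follows from \eqref{system}.

\medskip

Step 2. {\it The set $\mathscr A$ is compact and metrizable.} Use $|q|=2q^+-q$ together with {\bf A2}--{\bf A4}. For every law in $\mathscr A$ and $s\le s'$ this gives
\be\label{incr}
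\E|y_i(s')-y_i(s)|\le\alpha_i(s')-\alpha_i(s),
\ee
where
\[
\alpha_i(s)=\frac2c\int_{\{\tau\le s\}}|g_i|\,d\mu-\int x_i\,\pi_s(dx).
\]
The functions $\alpha_i$ are right-continuous, and they are nondecreasing by \eqref{incr}. So every finite-dimensional distribution is approximated, uniformly on $\mathscr A$, by those at rational times. This proves metrizability.

Any sequence in $\mathscr A$ has a subsequence that converges at rational times. The limit process, indexed by the rationals, satisfies {\bf A1} and \eqref{incr}. Its coordinates have finite expected total variation, so right limits define a c\`adl\`ag process on $[0,1]$, whose value at $1$ we leave unchanged. By \eqref{incr}, this process agrees a.s.\ with the original one at rational times, satisfies {\bf A1}, {\bf A2} and \eqref{incr}, and is the limit of the subsequence at all times.

For continuous $F$, approximate $\int F(s,y(s))\,da(s)$ by Riemann sums with right endpoints. Since $da\le ds$, estimate \eqref{incr} shows that the error tends to zero in $L^1$, uniformly along the subsequence and for its limit. Hence {\bf A3} passes to the limit for continuous $F$, and then it holds for all Borel $F\ge0$. By {\bf A3}, replacing $g_i$ with a continuous function $g$ changes $\int_s^{s'}g_i(y)\,da$ by at most $c^{-1}\|g_i-g\|_{L^1(\mu)}$ in $L^1$. Therefore the identity
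\[
\E\Big(y_i(s')-y_i(s)-\int_s^{s'}g_i(y)\,da\Big)^+=0
\]
also passes to the limit. With right-continuity, this gives {\bf A4}.

\medskip

Step 3. {\it Selection within one run.} Given a law in $\mathscr A$, let $\xi$ be an independent variable, uniformly distributed on $\R/2\Z$, and put
\[
z(s)=(y(s),\ \xi+a(s))\in\I\times\R/2\Z.
\]
Since $0\le a\le1$, the path $z$ determines $(y,a)$. Let $\mathscr K$ be the set of laws of $z$. It is compact and metrizable by Step 2. For each $s$, the variable $\xi+a(s)$ is uniform and independent of $(y,a)$. This has two consequences. First, all laws in $\mathscr K$ have the same marginals. Second, splicing at $s$ amounts to following the first law on $[0,s]$ and then drawing $(y,a-a(s))$ on $[s,1]$ from the second law, conditioned on $y(s)$. This operation preserves {\bf A1}--{\bf A4}, so $\mathscr K$ is stable.

Lemma~\ref{lem:splice} now gives $P^*\in\mathscr A$ such that, for a.e.\ $s$, the path $(y,a)$ on $[0,s]$ and the path $(y,a-a(s))$ on $[s,1]$ are conditionally independent given $y(s)$.

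\medskip

Step 4. {\it Return to physical time.} By \eqref{ends}, there is a stationary Markov chain $(y^n,a^n)$, $n\in\Z$, whose terms have law $P^*$, and in which the next term is drawn from $P^*$ conditioned on $y^{n+1}(0)=y^n(1)$. Join the terms into one path $(Y,A)$ on $\R$:
\[
Y(n+s)=y^n(s),\qquad A(n+s)-A(n)=a^n(s),\qquad A(0)=0.
\]
The chain is Markov at integer times. Together with Step 3, this shows that for a.e.\ $s\in(0,1)$
\be\label{indep}
(Y,A)\big|_{(-\infty,s]}\ \text{ and }\ (Y,A-A(s))\big|_{[s,\infty)}\ \text{ are independent given }Y(s).
\ee

By Poincar\'e's recurrence theorem, almost surely either $A\equiv0$ or $A(s)\to\pm\infty$ as $s\to\pm\infty$. The first case has weight zero in what follows. In the second case put
\[
\sigma(t)=\sup\{s:A(s)\le t\},\qquad W(t)=Y(\sigma(t)).
\]
Then $W$ is right-continuous, $A(\sigma(t))=t$, and $\sigma(A(s))=s$ for $dA$-a.e.\ $s$. By {\bf A4} and a change of variables,
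\[
W_i(t')-W_i(t)\le\int_t^{t'}g_i(W(r))\,dr,\qquad t\le t'.
\]

The shift of the chain replaces $W$ with $W(A(1)+\cdot)$. Form the special flow over this shift under the function $A(1)$. Its invariant measure is $c$ times the product of the law of the chain and Lebesgue measure on $0\le t<A(1)$. By {\bf A3}, this is a probability measure. On this space, $\hat u(r)=W(t+r)$ is a stationary process, and
\be\label{law}
\E\,F(\hat u)=c\,\E\int_0^1F\big(W(A(s)+\cdot)\big)\,dA(s).
\ee
By {\bf A3}, the law of $\hat u(0)$ is $\mu$. Replace the values of $\hat u$ outside $X$ with a fixed point of $X$. Then $\hat u$ is a stationary solution.

\medskip

Step 5. {\it The Markov property.} Let $F$ and $G$ be bounded Borel functions of finitely many values of a path, at times $\le0$ and $\ge0$ respectively. The variable $G_s=G(W(A(s)+\cdot))$ is a function of the second path in \eqref{indep}. Let $F_s$ be the value of $F$ on the path that equals $W(A(s)+r)$ for $r<0$ and $Y(s)$ for $r=0$. It is a function of the first path in \eqref{indep}, and $F_s=F(W(A(s)+\cdot))$ for $dA$-a.e.\ $s$. (Set $G_s=0$ if $A$ is bounded above, and $F_s=0$ if $A$ is bounded below.) The density
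\[
\dot A(s)=\limsup_{n\to\infty}\,n\,\big(A(s)-A(s-1/n)\big)
\]
of $dA$ is also a function of the first path. Let $\Psi(s,x)$ be a jointly Borel version of $\E[G_s\,|\,Y(s)=x]$. By \eqref{law} and \eqref{indep},
\[
\E[F(\hat u)G(\hat u)]=c\int_0^1\E\big[F_s\dot A(s)\,G_s\big]\,ds=c\,\E\int_0^1F_s\,\Psi(s,Y(s))\,dA(s).
\]

We now use the fact that the clock is a function of the state. By {\bf A3}, almost surely $s=\tau(Y(s))$ for $dA$-a.e.\ $s\in(0,1)$. So, with $\psi(x)=\Psi(\tau(x),x)$, formula \eqref{law} gives
\[
\E[F(\hat u)G(\hat u)]=\E\big[F(\hat u)\,\psi(\hat u(0))\big].
\]
The function $\psi$ does not depend on $F$. Hence $\hat u$ is Markov.

Stationarity and the Markov property give \eqref{sg}, and each $U_t$ is a positive contraction with $U_t1=1$. For $h\in C(\I)$, right-continuity of $W$ gives $U_th\to h$ in $L^p(\mu)$ as $t\downarrow0$. Such functions are dense, so the semigroup is strongly continuous. This proves Theorem~\ref{thm:main}. \qed

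\section{Existence of clocks}\label{sec:clocks}

\subsection{Basic case}

Fix a stationary process $u$ with marginal $\mu$. Call a Borel function $\psi$ on $X$ {\it regular} if, almost surely, $\psi(u(t))$ agrees a.e.\ with a locally absolutely continuous function, denoted $\psi(t)$. Its derivative is a stationary process, whose value at time $0$ is denoted $\dot\psi$. The next lemma assembles a clock from functions that increase only locally.

\begin{lemma}\label{lem:clock}
Let $(\psi_i,\beta_i)$ be a finite or infinite sequence of pairs of regular functions, and let $B_i=\{x:\beta_j(x)\le1\text{ for all }j<i\}$. Assume that
\begin{enumerate}
\item[(i)] $\dot\psi_i\ge1$ a.s.\ on the event $\{\beta_i(u(0))>0\}$;
\item[(ii)] $\sup_i\beta_i(x)>1$ for $\mu$-a.e.\ $x$;
\item[(iii)] $\sum_i\E\big[(|\dot\psi_i|+|\dot\beta_i|)\,1_{B_i}(u(0))\big]<\infty$.
\end{enumerate}
Then $u$ has a clock.
\end{lemma}

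\begin{proof}
For $r\in(0,1)$, let $\cN_r$ be the set of times $t$ with the following property: for some $i$, we have $\beta_j(t)\le1$ for all $j<i$, and either $\beta_i(t)=r$ or $\psi_i(t)\in r+\Z$. For an absolutely continuous function $\psi$ and a Borel set $J$, the area formula reads
\[
\int_\R\#\{t\in J:\psi(t)=r\}\,dr=\int_J|\dot\psi(t)|\,dt.
\]
Hence $\int_0^1\E\,\#(\cN_r\cap[0,1])\,dr$ is at most the sum in (iii). Fix $r$ such that $\cN_r$ satisfies {\bf C1}. Let $i(x)$ be the least $i$ with $\beta_i(x)>r$, and put $\tau(x)=\{\psi_{i(x)}(x)-r\}$. On the $\mu$-null set where there is no such $i$, put $\tau=0$.

Let $J$ be a component of $\R\setminus\cN_r$. Let $i$ be the least index such that $\beta_i(t)>r$ somewhere on $J$; it exists by (ii). Then $\beta_j(t)\le r$ on $J$ for $j<i$. It follows that $\beta_i(t)\ne r$ and $\psi_i(t)\notin r+\Z$ on $J$. By continuity, $\beta_i(t)>r$ on all of $J$, and $\tau(u(t))$ agrees a.e.\ on $J$ with $\psi_i(t)$ plus a constant. By (i), condition {\bf C2} holds with $\kappa=1$.
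\end{proof}

\subsection{Vector fields defined almost everywhere}

Let $X=\R^{\mathbb N}$, and consider the system
\be\label{inf}
\dot x_i=b_i(x),\qquad i=1,2,\dots,
\ee
where the $b_i$ are Borel functions. The coordinates of a solution are required to be locally absolutely continuous. Let $L=\sum_jb_j\partial_j$ be the Liouville operator, and write $\|\cdot\|_p$ for the norm in $L^p(\mu)$. Assume that there are constants $K,\delta>0$ and $C^1$ functions $b_{i,m}$, $m\ge1$, each depending on finitely many coordinates, such that for every $p<\infty$:
\begin{description}
\item[G1] $\|b_i-b_{i,m}\|_p\le C_p\,i^K2^{-\delta m}$;
\item[G2] $\|b_i\|_4\le Ci^K$ and $\|Lb_{i,m}\|_4\le C(i2^m)^K$;
\item[G3] $\mu\big(|b_i|\le4\text{ for all }i\le n\big)\le C_p\,n^{-p}$.
\end{description}

\begin{theorem}\label{thm:rough}
Assume {\bf G1}--{\bf G3}. If \eqref{inf} has a stationary solution with marginal $\mu$, then it has a stationary Markov solution with marginal $\mu$. The generator of its semigroup on $L^2(\mu)$ extends the operator $L$ defined on $C^1_b$ functions of finitely many coordinates.
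\end{theorem}

\begin{proof}
We first approximate $b_i$ {\it uniformly} by a regular function. Put $d_m=b_{i,m+1}-b_{i,m}$ and $\epsilon_m=1/(m(m+1))$, and define
\[
\tilde b_i=b_{i,1}+\sum_{m\ge1}\operatorname{sign}(d_m)\,(|d_m|-\epsilon_m)^+.
\]
By {\bf G1}, the series converges absolutely in $L^2(\mu)$, and $|\tilde b_i-b_i|\le\sum\epsilon_m=1$ a.e. Its $m$-th term is regular, with derivative $Ld_m\,1_{\{|d_m|>\epsilon_m\}}$. By the inequalities of H\"older and Chebyshev, the $L^2$ norm of this derivative is at most
\[
C(i2^m)^K\,\big(C_p\,i^Km^22^{-\delta m}\big)^{p/4}.
\]
Fix $p\ge4(K+1)/\delta$. Then these norms are summable in $m$. So $\tilde b_i$ is regular, and the $L^2$ norm of its derivative grows at most polynomially in $i$.

Apply Lemma~\ref{lem:clock} to the pairs $(x_i,\tilde b_i-2)$, $(-x_i,-\tilde b_i-2)$, listed in the order of $i$. If $\pm\tilde b_i-2>0$, then $\pm b_i\ge1$, which is (i). If both functions $\pm\tilde b_j-2$ are at most $1$, then $|b_j|\le4$. So (ii) follows from {\bf G3}, and (iii) follows from {\bf G3} and the Cauchy-Schwarz inequality. Thus the given solution has a clock.

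Now use Theorem~\ref{thm:main} with the pairs $\pm\big(\arctan x_i,\ b_i/(1+x_i^2)\big)$. For the resulting Markov process $u$, the version $w_i$ of $\arctan u_i$ is locally absolutely continuous, and $\dot w_i=b_i(u)\cos^2w_i$. Here $b_i(u)$ is locally integrable, and $|w_i|<\pi/2$ a.e. By Gronwall's inequality, $w_i$ never reaches $\pm\pi/2$. So the functions $\tan w_i$ solve \eqref{inf}. Finally, the chain rule gives $U_th-h=\int_0^tU_sLh\,ds$ for the functions $h$ in the statement.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{ODEs and differential inclusions}

Consider the inclusion
\be\label{incl}
\frac{du}{dt}\in f(u),
\ee
where $f$ is an upper semicontinuous map from $\R^d$ to non-empty compact convex subsets of $\R^d$.

\begin{theorem}\label{thm:ode}
Let $\mu$ be the marginal of a shift-invariant probability measure on solutions of \eqref{incl}. Assume that the support $X$ of $\mu$ is compact and that $0\notin f(x)$ for $x\in X$. Then $\mu$ is the marginal of a stationary Markov process whose paths solve \eqref{incl}.
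\end{theorem}

\begin{proof}
For $\xi\in\mathbb Q^d$, take $\vp(x)=\xi\cdot x$ and $g(x)=\max_{v\in f(x)}\xi\cdot v$. These functions are bounded on $X$. Since the sets $f(x)$ are convex, the inequalities \eqref{system} say exactly that the version \eqref{version} is a Lipschitz solution of \eqref{incl}.

For each $x\in X$ there is a linear function $\psi$ with $\psi>1$ on $f(x)$. By upper semicontinuity, $\psi>1$ on $f(x')$ for all $x'$ in a neighborhood of $x$. Let $\beta$ be a smooth function supported in this neighborhood, with $\beta(x)=2$. Finitely many of the sets $\{\beta>1\}$ cover $X$. Lemma~\ref{lem:clock} gives a clock, and Theorem~\ref{thm:main} applies.
\end{proof}

Suppose $f$ is a continuous vector field. By Echeverr\'\i a's theorem \cite[Theorem 4.9.17]{EK}, every compactly supported probability solution of $\operatorname{div}(f\mu)=0$ is the marginal of a stationary solution. Hence, if $f\ne0$ on the support of $\mu$, then $f\cdot\nabla$ has an extension that generates a $\mu$-preserving Markov semigroup.

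\subsection{On uniqueness}\label{sec:uniq}

The following example shows that randomness cannot be avoided and that the Markov semigroup need not be unique. Fix $b\in(0,1]$. Let $h$ be a $1$-periodic $C^1$ function that is positive on $(0,b)$ and zero on $[b,1]$. On the cylinder $(\R/\Z)\times\R$ consider
\[
\dot x=1,\qquad \dot y=2\,h'(x)\operatorname{sign}(y)\sqrt{|y|}.
\]
The curves $y=\pm h(x)^2$ are periodic orbits. Let $\mu$ be the average of their invariant probability measures. A stationary solution with marginal $\mu$ follows the curve $y=\varepsilon_nh(x)^2$ on its $n$-th turn, where $(\varepsilon_n)$ may be any stationary sequence of signs with mean zero.

If $b<1$, the two orbits share an arc, and the solution is Markov exactly when the signs are independent. No semiflow preserves $\mu$. Indeed, $\mu$-almost every orbit of such a semiflow would stay on the two curves and pass through $(0,0)$. From there on it would follow the orbit of $(0,0)$, which uses only one of the curves.

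If $b=1$, the current sign can be read from the state at almost every time. Then every symmetric two-state Markov chain $(\varepsilon_n)$ gives a stationary Markov solution with marginal $\mu$.

\subsection{The Navier-Stokes equations}\label{sec:NS}

Consider the system
\be\label{NS}
u_t+u\cdot\nabla u-\nu\Delta u+\nabla p=f,\qquad\nabla\cdot u=0,
\ee
either in a smooth bounded domain of $\R^3$ with $u=0$ on the boundary, or on a three-dimensional torus with zero mean. We use the setting of \cite[Section 2.1]{FRT}.
\begin{enumerate}
\item[--\ ] $H$ and $V$ are the closures of the divergence-free test fields in $L^2$ and in $H^1$, and $\|\cdot\|$ is the $L^2$ norm. The force $f\in H$ does not depend on time.
\item[--\ ] $(e_j)$ is an orthonormal basis of $H$ made of Stokes eigenfunctions, with eigenvalues $\lambda_j$.
\item[--\ ] $X$ is the closed ball in $H$ of radius $R=1+\|f\|/(\nu\lambda_1)$, with the weak topology.
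\item[--\ ] A {\it Leray-Hopf solution} on $\R$ is a weakly continuous path in $H$ that belongs to $L^2_{loc}(\R;V)$, satisfies \eqref{NS} weakly, and obeys
\be\label{energy}
\tfrac12\|u(t')\|^2-\tfrac12\|u(t)\|^2\le\int_t^{t'}\big((f,u)-\nu\|\nabla u\|^2\big)\,dr
\ee
for a.e.\ $t$ and all $t'\ge t$.
\end{enumerate}

\begin{definition}
A Vishik-Fursikov stationary statistical solution is the marginal $\mu$ of a shift-invariant probability measure on $C(\R;X)$ carried by Leray-Hopf solutions.
\end{definition}

It is shown in \cite{FRT} that nothing is lost by considering only two-sided solutions with values in $X$. It is also shown there that every generalized limit of time averages of a Leray-Hopf solution is a measure of this kind.

We need two classical facts; see \cite[Section 2.1]{FRT} and \cite{Te}.
\begin{description}
\item[N1] Each $x\in V$ has a unique strong solution $S_tx$ on a maximal interval $[0,T(x))$. The function $T$ is lower semicontinuous on $V$ and is bounded below by a positive constant on each bounded subset of $V$. The map $S_t$ is continuous on $\{T>t\}$. We put $T=0$ outside $V$.
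\item[N2] The times near which a Leray-Hopf solution is strong form an open set of full measure. On a component $(t_-,t_+)$ of this set, $T(u(t))=t_+-t$.
\end{description}

\begin{theorem}\label{thm:NS}
Every Vishik-Fursikov stationary statistical solution $\mu$ is the marginal of a stationary Markov process whose paths are Leray-Hopf solutions.

Consequently, there is a Borel family of laws $P_x$ on paths over $[0,\infty)$ with the following properties. For $\mu$-a.e.\ $x$, the law $P_x$ is carried by Leray-Hopf solutions that start at $x$ and satisfy \eqref{energy} with $t=0$. The operators $U_th(x)=\int h(u(t))\,P_x(du)$ form a strongly continuous Markov semigroup on $L^1(\mu)$ that leaves $\mu$ invariant.
\end{theorem}

\begin{proof}
Let $P$ be a shift-invariant measure on Leray-Hopf solutions with marginal $\mu$. By {\bf N2} and stationarity, the solution is a.s.\ strong near any fixed time.

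\medskip

Step 1. {\it Solutions that never blow up.} Up to null sets, the events $\{T(u(t))=\infty\}$ increase with $t$. They all have the same probability, so they coincide a.s. Conditioning on this event and on its complement splits $P$ into two shift-invariant parts. Under the first part, $u(t)=S_tu(0)$ for $t\ge0$, so this part is Markov. The marginals of the two parts are carried by the disjoint sets $\{T=\infty\}$ and $\{T<\infty\}$. A mixture of two stationary Markov laws with mutually singular marginals is Markov, because $u(0)$ determines the component. We may therefore assume that $T<\infty$ $\mu$-a.e. Then, almost surely, $t_+<\infty$ for every component in {\bf N2}.

\medskip

Step 2. {\it A clock.} Define $\rho$ by $\nu\rho^2=1+R\|f\|$. By {\bf N1}, there is $T_0>0$ such that $T(x)>T_0$ whenever $\|\nabla x\|\le\rho$. Thus
\be\label{decay}
x\in X\cap V,\quad T(x)\le T_0\qquad\Longrightarrow\qquad(f,x)-\nu\|\nabla x\|^2\le-1.
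\ee
Put
\[
\tau(x)=\begin{cases}1-\|x\|^2/R^2&\text{if }T(x)\le T_0,\\ \{-T(x)/T_0\}&\text{if }T_0<T(x)<\infty,\end{cases}
\]
and $\tau(x)=0$ if $T(x)=\infty$.

Call a component $(t_-,t_+)$ {\it long} if its length exceeds $T_0$. Let $\cN$ consist, for all long components, of the point $t_-$ (if it is finite) and of the points $t_+-jT_0$, $j\ge1$, that lie in $(t_-,t_+)$. Equivalently, $\cN$ is the set of jumps of the step function that agrees a.e.\ with $\max(1,\lceil T(u(t))/T_0\rceil)$. So $\cN$ is measurable and commutes with shifts. Two points of the same kind are at least $T_0$ apart, and {\bf C1} follows.

Let $J$ be a component of $\R\setminus\cN$. There are two cases. In the first, $J$ lies in $(t_-,t_+-T_0)$ for some long component. Then $\tau(u(t))$ is linear on $J$ with slope $1/T_0$. In the second, $J$ meets no interval of this form. Then $u(t)\in V$ and $T(u(t))\le T_0$ for a.e.\ $t\in J$. By \eqref{energy} and \eqref{decay},
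\[
\tau(u(t'))-\tau(u(t))\ge2(t'-t)/R^2\qquad\text{for a.e.\ }t<t'\text{ in }J,
\]
no matter how many singular times $J$ contains. So {\bf C2} holds with $\kappa=\min(1/T_0,\,2/R^2)$.

\medskip

Step 3. {\it Selection.} Take the pairs
\[
\pm\Big((x,e_j),\ \ (f,e_j)-\nu\lambda_j(x,e_j)+(x\otimes x,\nabla e_j)\Big),\qquad j\ge1,
\]
and the pair
\[
\Big(\tfrac12\|x\|^2,\ \ (f,x)-\nu\|\nabla x\|^2\Big),
\]
whose second function is set to zero outside $V$. By \eqref{energy} and stationarity, $\mu(V)=1$ and $\int\|\nabla x\|^2\,d\mu<\infty$. All the other functions are bounded on $X$. So $P$ is a stationary solution of the system \eqref{system} formed by these pairs. Theorem~\ref{thm:main} gives a Markov stationary solution $\hat u$.

Let $w_j$ be the version \eqref{version} of $(\hat u,e_j)$. Each $w_j$ is Lipschitz, and $\sum_jw_j(t)^2\le R^2$ for a.e.\ $t$, hence for all $t$. Therefore $u(t)=\sum_jw_j(t)e_j$ is a weakly continuous modification of $\hat u$. It belongs to $L^2_{loc}(\R;V)$ a.s., because its marginal is $\mu$. It satisfies \eqref{NS} when tested against each $e_j$, and so it is a weak solution. The last pair gives \eqref{energy} for $t$ and $t'$ in a set of full measure. Weak lower semicontinuity of the norm extends this to all $t'\ge t$. Thus the paths of $u$ are Leray-Hopf solutions.

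By stationarity, \eqref{energy} holds a.s.\ with $t=0$. It remains to take for $P_x$ the conditional law of $(u(t))_{t\ge0}$ given $u(0)=x$.
\end{proof}

\begin{remark}
If $T=\infty$ $\mu$-a.e., the theorem reduces to Step 1. Whether time-average measures are carried by globally regular solutions is the subject of the Prodi invariance conjecture; see \cite{FRT}. Theorem~\ref{thm:NS} gives invariance under a semigroup without any such regularity.
\end{remark}

\subsection{Hamiltonian PDEs}

\noindent$\bullet$\ {\bf The Euler equations with white noise vorticity.}
On the two-dimensional torus, the Fourier coefficients $\omega_\bk=\overline{\omega_{-\bk}}$, $\bk\in\Z^2\setminus\{0\}$, of the vorticity satisfy
\be\label{euler}
\dot\omega_\bk=B_\bk(\omega)=\sum_{\bp+\bq=\bk}\Gamma(\bp,\bq)\,\omega_\bp\omega_\bq,\qquad
\Gamma(\bp,\bq)=\frac{\bp^\perp\cdot\bq}2\Big(\frac1{|\bq|^2}-\frac1{|\bp|^2}\Big).
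\ee
Let $\mu$ be white noise: the $\omega_\bk$ are standard complex Gaussian variables, independent apart from the reality condition. The series converges in $L^2(\mu)$. A stationary solution with marginal $\mu$ was constructed by S.~Albeverio and A.-B.~Cruzeiro \cite{AC}; see also \cite{Fl}.

\begin{theorem}\label{thm:euler}
The Euler equations \eqref{euler} have a stationary Markov solution whose marginal is white noise. In particular, the Liouville operator has an extension that generates a $\mu$-preserving Markov semigroup on $L^2(\mu)$.
\end{theorem}

\begin{proof}
We verify {\bf G1}--{\bf G3}. The coordinates are the real and imaginary parts of the $\omega_\bk$, with one $\bk$ from each pair $\pm\bk$, ordered by $|\bk|$. The approximations keep the terms with $|\bp|,|\bq|\le2^m$. For $\bp+\bq=\bk$ we have $|\bp^\perp\cdot\bq|\le|\bk|\min(|\bp|,|\bq|)$. This gives
\[
|\Gamma(\bp,\bq)|\le|\bk|\qquad\text{and}\qquad|\Gamma(\bp,\bq)|\le C|\bk|^3\max(|\bp|,|\bq|)^{-2}.
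\]
The products $\omega_\bp\omega_\bq$ are orthogonal for distinct unordered pairs. So the truncation error is at most $C|\bk|^32^{-m}$ in $L^2(\mu)$, and $\|B_\bk\|_2\le C|\bk|^3$. All $L^p$ norms are equivalent on Gaussian polynomials of degree two. Now {\bf G1} and {\bf G2} follow from H\"older's inequality.

For {\bf G3}, take $n\ge2$ and put $M=n^4$. For $1\le j\le n$, let $\bp_j=(j,0)$, $\bq_j=(0,jM)$ and $\bk_j=\bp_j+\bq_j$. Call $\pm\bq_1,\dots,\pm\bq_n$ the marked modes. No term of $B_{\bk_j}$ contains two marked modes. Write
\[
B_{\bk_j}=2\Gamma(\bp_j,\bq_j)\,\omega_{\bp_j}\omega_{\bq_j}+E_j+R_j,
\]
where $E_j$ collects the other terms that contain a marked mode, and $R_j$ contains no marked mode. Here $2|\Gamma(\bp_j,\bq_j)|=M-1/M\ge M/2$.

In a term of $E_j$ the modes are $(0,lM)$ and $(j,(j-l)M)$, with $0<|l|\le n$ and $l\ne j$. Both have length at least $M$, so the coefficient is at most $n^2/M$ in modulus. Hence $\|E_j\|_p\le C_p/n$, and $\mu(\max_j|E_j|>1)$ decays faster than any power of $n$.

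Next, condition on the unmarked modes. The events
\[
\big|2\Gamma(\bp_j,\bq_j)\,\omega_{\bp_j}\omega_{\bq_j}+R_j\big|\le7,\qquad1\le j\le n,
\]
are then independent, and the $j$-th has probability at most $\min\big(1,\,14^2M^{-2}|\omega_{\bp_j}|^{-2}\big)$. The variables $\omega_{\bp_j}$ are independent. So, for large $n$, all these events occur together with probability at most $2^{-n}$. It follows that $\mu(\max_j|B_{\bk_j}|\le6)$ decays faster than any power of $n$. The modes $\bk_j$ are among the first $Cn^{10}$ coordinates, and {\bf G3} follows. Theorem~\ref{thm:rough} completes the proof.
\end{proof}

\noindent$\bullet$\ {\bf Schr\"odinger equations on surfaces.}
Let $\Sigma$ be a closed Riemannian surface, and let $\lambda_n$ now denote the eigenvalues of $-\Delta$, so that $1+\lambda_n\asymp n$. Fix an integer $k\ge1$ and consider the Wick ordered defocusing equation
\be\label{nls}
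iu_t+\Delta u=F(u),\qquad F(u)={:}\,|u|^{2k}u\,{:}\,.
\ee
Let $\mu_0$ be the Gaussian measure under which the coefficients of $u$ in an eigenbasis are $u_n=\zeta_n(1+\lambda_n)^{-1/2}$, with independent standard complex Gaussian $\zeta_n$. Let $F_N$ be the Wick ordered nonlinearity of the Galerkin approximation on the modes with $\lambda_n\le N^2$. We use the following results of T.~Oh and L.~Thomann \cite{OT}.
\begin{enumerate}
\item[--\ ] The Gibbs measure $\mu$ has a density with respect to $\mu_0$ that lies in $L^p(\mu_0)$ for all $p<\infty$.
\item[--\ ] For some $\delta>0$ and all $p<\infty$, $\|F-F_N\|_{L^p(\mu_0;H^{-1/2})}\le C_pN^{-\delta}$.
\item[--\ ] A subsequence of the stationary Galerkin solutions converges in law to a solution of \eqref{nls} with marginal $\mu$. This solution is therefore stationary.
\end{enumerate}

\begin{theorem}\label{thm:nls}
Equation \eqref{nls} has a stationary Markov solution whose marginal is the Gibbs measure.
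\end{theorem}

\begin{proof}
Use the real and imaginary parts of the $u_n$ as coordinates. Their velocities are the real and imaginary parts of $-i\lambda_nu_n-iF(u)_n$, and $|F(u)_n|\le Cn^{1/4}\|F(u)\|_{H^{-1/2}}$. Approximate $F$ by $F_{2^m}$. The first two results above give {\bf G1} and the first bound in {\bf G2}. Each component of $F_N$ is a polynomial of degree $2k+1$ in $O(N^2)$ coordinates. Its coefficients are bounded by a power of $N$, by Sobolev's inequality for the eigenfunctions. This gives the second bound in {\bf G2}.

For large $n$ and $n/2\le j\le n$ we have $\lambda_j|u_j|\ge cn^{1/2}|\zeta_j|$. Suppose that $|\lambda_ju_j+F(u)_j|\le6$ for all these $j$. Then either $|\zeta_j|\le1$ for all of them, or $\|F(u)\|_{H^{-1/2}}\ge c'n^{1/4}$. Both events have probability decaying faster than any power of $n$ under $\mu_0$, and hence under $\mu$. This is {\bf G3}, and Theorem~\ref{thm:rough} applies.
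\end{proof}

\end{document}
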